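\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fb}{\overline F}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}

\title[The tail threshold for renewal contact processes]{Nested long returns and the tail threshold for renewal contact processes}
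\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Does a finite mean time between recoveries make the renewal contact
process die out at small infection rates? We show that it does not, in
any dimension, and we locate the threshold. When the times between
recoveries have tail of order $t^{-1}e^{-\theta\sqrt{\log t}}$, the
critical rate on $\Z^d$ is zero for $\theta<\sqrt{8d\log2}$ and
positive for $\theta\ge\sqrt{8d\log2}$. At the critical constant,
multiplying the exponent by $1-\kappa(\log\log t)^{-2}$ gives a second
transition, with positive critical rate exactly when $\kappa\le1/2$.
We also prove that every law of infinite mean has critical rate zero,
with no regularity assumption. Survival comes from a dyadic nesting of
long recovery-free intervals, each level of which almost doubles the
range of transmission.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
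\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Recovery times, long gaps, and the subcritical phase}
In the contact process of Harris \cite{Harris}, a site recovers at the
points of a Poisson process. The renewal contact process, introduced by
Fontes, Marchetti, Mountford and Vares \cite{FMMV}, uses the return
times of a renewal process instead. Let $\mu$ be a probability law on
$(0,\infty)$, let $\xi$ have law $\mu$, and write
$\Fb(t)=\PP(\xi>t)$. Every site of $\Z^d$ carries a renewal process
with gap law $\mu$, started at time zero. Its positive epochs are the
\emph{marks} of the site. Every ordered pair of nearest neighbours
carries a Poisson process of \emph{arrows} of rate $\lambda$. All these
processes are independent. Infection passes along arrows, and a site is
cured at each of its marks. Starting with only the origin infected, set
\[
 \lambda_c(\mu,d)=\inf\{\lambda>0:
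 \PP(\text{infection is present at all times})>0\}.
\]
The basic problem is to decide for which laws there is a subcritical
phase, that is, for which laws $\lambda_c(\mu,d)>0$.

It was shown in \cite{FMMV} that $\lambda_c=0$ if $\Fb$ is heavier than
$t^{-\alpha}$ for some $\alpha<1$ and satisfies further regularity
conditions. Fontes, Mountford and Vares \cite{FMV} obtained
$\lambda_c>0$ under a finite second moment and, for $d=1$, under a
moment of order greater than one together with a decreasing hazard
rate. The closest earlier work is that of Fontes, Mountford, Ungaretti
and Vares \cite{FMUV}. They proved that $\lambda_c>0$ in every
dimension if
\begin{equation}\label{eq:moment}
 \EE\bigl[\xi\exp\bigl(\theta\sqrt{\log^+\xi}\,\bigr)\bigr]<\infty
\end{equation}
for some $\theta$ larger than an explicit multiple of $\sqrt d$. They
also gave an example with $\lambda_c=0$ that is attracted to a stable
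law of index one and has infinite mean. See \cite{HUVV} for extensions
to other recovery mechanisms and to dynamic edges.

These results leave three questions. Is a finite mean necessary for a
subcritical phase? Is it sufficient? If it is not, where does the
transition occur? Since \eqref{eq:moment} arises from a renormalization
scheme, one might expect its extra factor to be removable. To our
knowledge, no law with finite mean and $\lambda_c=0$ was known. We
prove that the factor is needed, and we determine the optimal $\theta$.

The construction resembles one in J.~Li's study of the Hausdorff
dimension of orbits with prescribed return times
\cite[Sections~3.1 and~4.1]{Li}. There, long returns are inserted
between free blocks by a causal rule, and their accumulated cost is
controlled at every stage. Equally spaced long returns are too
expensive, whereas a balanced dyadic Cantor arrangement is cheap enough
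to reach the critical exponent. In our setting a long return is an
interval on which a site stays infected and can act as a relay. We
insert it at a stopping time, and its cost is the logarithm of the
factor by which it lengthens the waiting time. A row of $k$ relays of
equal length multiplies the range of transmission by about $k+1$. A
dyadic nesting of depth $k$ multiplies it by about $2^k$, and also pays
only $k$ times. No theorem of \cite{Li} is used in the proofs.

The threshold can be read off from this comparison. Suppose that
$\Fb(t)=t^{-1}e^{-g(\log t)}$, and that a permanent source infects any
given site at distance $2^n$ within time $e^{u_n}$. About $2^{dn}$
sites can serve as a midpoint relay, so the range doubles by the time
$e^{u_{n+1}}$, where
\begin{equation}\label{eq:heuristic}
 u_{n+1}\approx u_n+g(u_n)-an,\qquad a=d\log2.
\end{equation}
If $an$ ever overtakes $g(u_n)$, then relays are within range of one
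another and the infection survives. For $g(u)=\theta\sqrt u$, a
solution $u_n\sim c^2n^2$ that avoids this fate requires
$2c^2-\theta c+a=0$, and hence $\theta^2\ge8a$. We prove both
inequalities in \eqref{eq:heuristic}, with errors of order $\log n$.

\subsection{Main results}
All three theorems hold for every $d\ge1$. The law $\mu$ may have atoms
or be supported on a lattice. The first theorem answers the question of
necessity.

\begin{maintheorem}[Theorem~\ref{thm:infinite}]\label{main:infinite}
If $\EE\xi=\infty$, then $\lambda_c(\mu,d)=0$.
\end{maintheorem}

The converse fails. Put
\[
 \theta_d=\sqrt{8d\log2}.
\]

\begin{maintheorem}[Section~\ref{sec:conclusion}]\label{main:threshold}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Fb(t)\gtrsim t^{-1}e^{-\theta\sqrt{\log t}}$ for some
$\theta<\theta_d$, then $\lambda_c(\mu,d)=0$.
\item If $\Fb(t)\lesssim t^{-1}e^{-\theta_d\sqrt{\log t}}$, then
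$\lambda_c(\mu,d)>0$.
\end{enumerate}
In particular, the moment condition \eqref{eq:moment} guarantees a
subcritical phase if and only if $\theta\ge\theta_d$.
\end{maintheorem}

For example, every law with $\Fb(t)\asymp t^{-1}(\log t)^{-p}$ survives
at all positive rates, however large $p$ is. The existence of a
subcritical phase also depends on the dimension. A law with
$\Fb(t)\asymp t^{-1}e^{-\theta_d\sqrt{\log t}}$ has one on $\Z^d$ and
has none on $\Z^{d+1}$.

Theorem~\ref{main:threshold} follows from a finer statement at the
critical constant. For $\kappa\in\mathbb R$ and large $u$, define
\begin{equation}\label{eq:g}
 g_\kappa(u)=\theta_d\sqrt u\,\Bigl(1-\frac{\kappa}{(\log u)^2}\Bigr).
\end{equation}

\begin{maintheorem}[Theorems~\ref{thm:survival}
and~\ref{thm:extinction}]\label{main:critical}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Fb(t)\gtrsim t^{-1}e^{-g_\kappa(\log t)}$ for some
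$\kappa>1/2$, then $\lambda_c(\mu,d)=0$.
\item If $\Fb(t)\lesssim t^{-1}e^{-g_{1/2}(\log t)}$, then
$\lambda_c(\mu,d)>0$.
\end{enumerate}
Thus, if $\Fb(t)\asymp t^{-1}e^{-g_\kappa(\log t)}$, then
$\lambda_c(\mu,d)>0$ exactly when $\kappa\le1/2$.
\end{maintheorem}

Survival by passage between exceptionally favourable sites is an
established mechanism \cite{NV,FMMV}. What is added in part (i) is the
nested construction, which enlarges the distance over which such a
passage is possible. Part (ii) follows the scheme of \cite{FMUV}, in
which spatial and temporal crossings of boxes are estimated together
and fresh marks are used to decouple time intervals. To reach the
correction term, we pair a long gap on one side of a hyperplane with an
independent crossing on the other side. The value $1/2$ comes from the
classical Kneser--Hille oscillation threshold \cite{Hille} for the
Riccati equation associated with \eqref{eq:heuristic}. We prove the
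discrete statements that we need.

\subsection{Organization}
Section~\ref{sec:gaps} contains the estimates for a single renewal
process. Section~\ref{sec:insertion} proves the insertion lemma and a
finite-size criterion for survival. Section~\ref{sec:survival} applies
them, first to laws of infinite mean and then to the tails in
Theorem~\ref{main:critical}(i). Section~\ref{sec:extinction} proves
extinction at the critical tail and deduces
Theorem~\ref{main:threshold}.

\medskip
\noindent\textbf{Asymptotic notation.}
Logarithms are natural. The relation $A\lesssim B$ means that
$A\le CB$ for all large values of the variable, and $A\asymp B$ means
that it holds in both directions. Constants may depend on $d$, $\mu$
and $\kappa$. They may depend on $\lambda$ in
Sections~\ref{sec:insertion} and~\ref{sec:survival}, but not in
Section~\ref{sec:extinction}. On $\mathbb R^d$ we use the supremum norm
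$|\cdot|$, and $B(x,R)=\{y\in\Z^d:|y-x|\le R\}$. Throughout,
$a=d\log2$, so that $\theta_d=\sqrt{8a}$.

\section{Infection paths and renewal gaps}\label{sec:gaps}
\subsection{Paths and residual times}
An \emph{infection path} from $(x,s)$ to $(y,s')$ is a right-continuous
map $\gamma:[s,s']\to\Z^d$ with $\gamma(s)=x$ and $\gamma(s')=y$ that
has finitely many jumps, each along an arrow, and such that no
$t\in(s,s']$ is a mark of $\gamma(t)$. Its \emph{duration} is $s'-s$,
and its \emph{diameter} is that of the set of sites it visits. It
\emph{spans} a time interval $I$ if $I\subset[s,s']$. The process
survives if there are paths of arbitrarily long duration from the
origin at time zero.

Let $r_x(t)>0$ be the time from $t$ to the first mark of $x$ strictly
after $t$. Let $\cF_t$ be generated by the marks and arrows up to time
$t$ together with the residual times $\br(t)=(r_x(t))_x$. Thus the
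length of a gap is known as soon as the gap begins. For
$\br\in(0,\infty)^{\Z^d}$, let $\PP_\br$ be the law under which $x$ has
its first mark at time $r_x$, followed by independent gaps of law
$\mu$. We use the usual \emph{restart property}: at a finite stopping
time $\sigma$, the shifted configuration has conditional law
$\PP_{\br(\sigma)}$ given $\cF_\sigma$.

\subsection{Frequency of long gaps}
In this subsection we consider one renewal process started at zero. Let
$U$ be its renewal measure, including the epoch zero, and put
\[
 m(t)=\EE[\xi\wedge t]=\int_0^t\Fb(s)\,ds,\qquad
 \psi(t)=\frac{t\Fb(t)}{m(t)}.
\]
Monotonicity of $\Fb$ and $m$ gives
\begin{equation}\label{eq:psi}
 \psi(t)\le1,\qquad \psi(bt)\le b\,\psi(t)\quad(b\ge1).
\end{equation}
For every interval $I$ of length $\ell>0$,
\begin{equation}\label{eq:U}
 U(I)\le U([0,\ell])\le\frac{2\ell}{m(\ell)}.
\end{equation}
The first inequality follows by restarting at the first epoch in $I$.
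The second is Wald's identity for the gaps truncated at $\ell$, as in
\cite{Erickson}.

\begin{lemma}\label{lem:firstgap}
For $L,S>0$, a gap longer than $L$ begins in $[0,S]$ with probability
at least
\[
 \frac14\min\Bigl\{1,\frac{S\psi(L)}{2L}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Let $k=\lfloor S/(2m(L))\rfloor+1$, so that
$k\Fb(L)\ge S\psi(L)/(2L)$. One of the first $k$ gaps is longer than
$L$ with probability at least
$1-e^{-k\Fb(L)}\ge\frac12\min\{1,k\Fb(L)\}$. Condition on the index
$i\le k$ of the first such gap. Each earlier gap has conditional mean
$\EE[\xi\mid\xi\le L]\le m(L)$. The starting time of the $i$th gap
therefore has conditional mean at most $(k-1)m(L)\le S/2$, and Markov's
inequality completes the proof.
\end{proof}

The block argument will need gaps that cover a prescribed window.
Define
\[
 q(L)=\inf_{t\ge L}\PP\bigl(\text{no mark in }(t,t+2L]\bigr).
\]

\begin{lemma}\label{lem:cover}
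\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\psi(L/2)\le1/20$, then $q(L)\ge\psi(3L)/96$.
\item If $\psi(t)>1/20$ for arbitrarily large $t$, then
$\limsup_{L\to\infty}q(L)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $t\ge L$, and let $\sigma$ be the first epoch in
$[t-L,\infty)$. Put $W=(t-L/2,t+2L]$. If $\sigma\in W$, then a gap
longer than $L/2$ ends in $W$. By \eqref{eq:U}, this has probability at
most
\[
 \int_{(L/2,\infty)}U(W-v)\,\mu(dv)
 \le\frac{5L\,\Fb(L/2)}{m(5L/2)}\le10\,\psi(L/2)\le\frac12.
\]
If $\sigma>t+2L$, there is no mark in $(t,t+2L]$. If
$\sigma\le t-L/2$, then by Lemma~\ref{lem:firstgap} a gap longer than
$3L$ begins in $[\sigma,\sigma+L/2]\subset[t-L,t]$ with conditional
probability at least $\psi(3L)/48$. Such a gap covers $(t,t+2L]$. This
proves (i).

(ii) For $t\ge L$, a gap longer than $3t$ that begins in $[0,t]$ covers
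$(t,t+2L]$. Hence $q(L)\ge\inf_{t\ge L}\psi(3t)/24$ by
Lemma~\ref{lem:firstgap}, which settles the case $\liminf\psi>0$.
Otherwise there are arbitrarily large $t_0$ with $\psi(t_0)\le1/120$.
Put $t_j=6^jt_0$. The hypothesis and \eqref{eq:psi} show that
$\psi(t_j)>1/120$ for some $j\ge1$. Take the first such $j$ and set
$L=t_j/3$. Then $L/2=t_{j-1}$, and (i) gives
$q(L)\ge1/(96\cdot120)$.
\end{proof}

For extinction we need an estimate in the opposite direction. Put
\[
 \Pi(T)=\sup_{s\ge0}\PP\bigl(\text{no mark in }(s,s+T]\bigr).
\]

\begin{lemma}\label{lem:upper}
For $T\ge1$, one has
$\Pi(T)\le U([0,1])\int_{T-1}^\infty\Fb(t)\,dt$.
\end{lemma}
\begin{proof}
Decomposing according to the last epoch in $[0,s]$, the probability in
question equals
\[
 \int_{[0,s]}\Fb(s+T-v)\,U(dv)\le U([0,1])\sum_{j\ge0}\Fb(T+j).
\]
Now use the monotonicity of $\Fb$.
\end{proof}

\section{Range-doubling insertions}\label{sec:insertion}
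Fix $\lambda>0$ throughout this section.

\subsection{Transmission through an inserted gap}
Let $E_R(x,y;s,s')$ be the event that there is an infection path in
$B(x,2R)$ from $(x,t)$ to $(y,t')$ for some $s\le t\le t'\le s'$. It
depends only on the marks and arrows in $B(x,2R)\times(s,s']$. On this
event, a source that remains infected throughout $[s,s']$ at $x$
infects $y$ at some time in $[s,s']$. Call the pair $(R,T)$
\emph{transmitting} if
\[
 \PP_\br\bigl(E_R(x,y;0,T)\bigr)\ge\tfrac12
 \qquad\text{for all $\br$ and all $x,y$ with $|x-y|\le R$}.
\]
This property is preserved when $T$ increases. Because it is uniform in
$\br$, the restart property gives
\begin{equation}\label{eq:repeat}
 \PP_\br\bigl(E_R(x,y;0,kT)\bigr)\ge1-2^{-k}
 \qquad(k\ge1,\ |x-y|\le R).
\end{equation}

\begin{lemma}\label{lem:seed}
There is $C>0$ such that $(R,e^{CR\log R})$ is transmitting for every
$R\ge2$.
\end{lemma}
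\begin{proof}
We may assume that $x\ne y$. Join $x$ to $y$ by a self-avoiding lattice
path in $B(x,R)$ with $k\le dR$ edges. Under any $\PP_\br$, its sites
have at most $(k+1)U([0,1])$ marks in $(0,1]$ on average. Divide
$(0,1]$ into $J=\lceil2(k+1)U([0,1])\rceil$ equal intervals. At least
one of these intervals has probability at least $1/2$ of containing no
such mark. Divide that interval into $k$ equal parts, and require an
arrow along the $i$th edge during the $i$th part. We obtain
\[
 \PP_\br\bigl(E_R(x,y;0,1)\bigr)
 \ge\tfrac12\bigl(1-e^{-\lambda/(Jk)}\bigr)^k\ge e^{-C'R\log R}.
\]
Repeat this trial $\lceil e^{C'R\log R}\rceil$ times.
\end{proof}

The next lemma is the insertion step. The relay is chosen at the moment
its gap begins, so the transmissions that follow are not biased by the
choice.

\begin{lemma}\label{lem:insertion}
Let $(R,T)$ be transmitting. Suppose that $L\ge2T$, $\psi(L)>0$,
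$0<\eta\le1/2$ and $\eta R\ge2$. Then $((2-\eta)R,T')$ is transmitting,
where
\[
 T'=28L\Bigl(1+\frac1{\psi(L)(\eta R/2)^d}\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $\br$, and let $|x-y|\le(2-\eta)R$. Let $Z$ be the set of sites
within distance $\eta R/2$ of $(x+y)/2$. Then
$N=\#Z\ge(\eta R/2)^d$, and every site of $Z$ is within distance $R$ of
both $x$ and $y$. Let $\sigma$ be the first time $t\ge0$ at which
$r_z(t)>L$ for some $z\in Z$.

Put $S=2L/(N\psi(L))$. If $\sigma\ne0$, then every site of $Z$ has its
first mark by time $L$. By Lemma~\ref{lem:firstgap}, each site then
begins a gap longer than $L$ within a further time $S$ with probability
at least $1/(4N)$, independently of the others. In either case,
\[
 \PP_\br(\sigma\le L+S)\ge1-e^{-1/4}\ge\tfrac15.
\]
At time $\sigma$, choose by a fixed rule a site $z\in Z$ with
$r_z(\sigma)>L$. By two applications of the restart property, the event
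\[
 E_R(x,z;\sigma,\sigma+L/2)\cap E_R(z,y;\sigma+L/2,\sigma+L)
\]
has conditional probability at least $1/4$ given $\cF_\sigma$. Since
$z$ has no mark in $(\sigma,\sigma+L]$, the two paths can be joined by
waiting at $z$. The joined path stays in
$B(x,3R)\subset B(x,2(2-\eta)R)$.

We have shown that transmission from $x$ to $y$ occurs by time
$2L+S\le T'/14$ with probability at least $1/20$, uniformly in $\br$.
Fourteen successive trials suffice, because $(19/20)^{14}<1/2$.
\end{proof}

\begin{remark}\label{rem:cantor}
After $k$ applications of Lemma~\ref{lem:insertion}, a successful path
uses one gap of the top level, two of the level below, and so on down
to $2^{k-1}$ gaps of the lowest level. This is the arrangement of the
gaps of a dyadic Cantor set. Only the top gap has to be waited for. The
lower levels are reproduced with probability bounded below while that
gap lasts.
\end{remark}

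\subsection{A finite-size criterion for survival}
We use the standard contour estimate for oriented percolation
\cite[Section~10]{Durrett} in the following form. Let
$\mathcal L=\{(i,j)\in\Z^2:j\ge1,\ i+j\text{ odd}\}$, with oriented
edges from $(i,j)$ to $(i\pm1,j+1)$.

\begin{lemma}\label{lem:contour}
There is $\varepsilon_0>0$ with the following property. Suppose that
the vertices of $\mathcal L$ are declared open or closed at random, and
that every finite set $V$ is entirely closed with probability at most
$\varepsilon_0^{\#V}$. Then, with positive probability, an infinite
open oriented path starts at $(0,1)$.
\end{lemma}
\begin{proof}
Suppose that the open cluster of $(0,1)$ is finite and nonempty. Place
a unit $\ell^1$-ball at each of its vertices, and let $k\ge4$ be the
number of edges in the outer boundary of their union. There are at most
$3^k$ possible boundaries of this length. Half of the edges face
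upwards, and across each of those lies a closed vertex. One closed
vertex accounts for at most two such edges. The cluster is therefore
finite with probability at most
$\varepsilon_0+\sum_{k\ge4}3^k\varepsilon_0^{k/4}$, which is less than
one for small $\varepsilon_0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
There is an integer $M=M(d)$ such that the process survives with
positive probability whenever some transmitting pair $(R,T)$ with
$R\ge4$ and some $L\ge MT$ satisfy $q(L)R^d\ge M$.
\end{lemma}
\begin{proof}
\noindent\textit{Step 1. The oriented lattice.}
Put $\rho=\lfloor R/2\rfloor\ge R/4$ and
$Q_i=i\rho e_1+\{0,\ldots,\rho-1\}^d$. Sites in adjacent boxes are
within distance $R$. For $(i,j)\in\mathcal L$, let $x_{i,j}$ be the
lexicographically first site of $Q_i$ with no mark in $(jL,(j+2)L]$, if
there is one. Its existence and its position are
$\cF_{jL}$-measurable.

Call $(i,j)$ \emph{empty} if $x_{i,j}$ does not exist. Call it
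\emph{blocked} if $j\ge2$ and, for one of the two signs, both
$x_{i\pm1,j-1}$ and $x_{i,j}$ exist but
\[
 E_R\bigl(x_{i\pm1,j-1},x_{i,j};jL,(j+1)L\bigr)
\]
fails. Call it open if it is neither empty nor blocked. Along an open
oriented path, if $x_{i\pm1,j-1}$ is infected at time $jL$, then it
stays infected until time $(j+1)L$, and so $x_{i,j}$ is infected at
time $(j+1)L$. An infinite open path from $(0,1)$ therefore gives an
infection path of infinite duration from $(x_{0,1},2L)$.

\medskip
\noindent\textit{Step 2. Probability of a closed set.}
Fix a site and a finite set $J$ of positive integers. Choose at least
$\#J/3$ elements of $J$ at mutual distances at least three. Restarting
at the first mark in each of the corresponding windows, and using the
definition of $q$, we see that the site has a mark in every window
$(jL,(j+2)L]$, $j\in J$, with probability at most $(1-q(L))^{\#J/3}$.
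Different sites are independent. Hence all vertices of a finite set $V$
are empty with probability at most
\[
 \exp\bigl(-q(L)\rho^d\,\#V/3\bigr)\le\exp\bigl(-4^{-d}M\,\#V/3\bigr).
\]

Given $\cF_{jL}$, the vertex $(i,j)$ is blocked with probability at
most $2^{1-M}$, by \eqref{eq:repeat}. This event involves only sites
whose first coordinate lies in $[(i-9)\rho,(i+10)\rho)$, and it is
$\cF_{(j+1)L}$-measurable. Such events in the same row are
conditionally independent when their indices $i$ differ by at least
$20$. Conditioning row by row, all vertices of $V$ are blocked with
probability at most $2^{(1-M)\#V/20}$.

If $V$ is closed, then at least half of its vertices are empty or at
least half are blocked. Summing over the subsets of $V$, we obtain the
hypothesis of Lemma~\ref{lem:contour} once $M$ is large enough in terms
of $d$.

\medskip
\noindent\textit{Step 3. Connection to time zero.}
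By Steps 1 and 2, for some site $x$ there is a positive probability
that $x$ has no mark in $(L,2L]$ and that a path of infinite duration
starts at $(x,2L)$. This event does not involve the arrows up to time
$2L$. Since $q(L)>0$, we have $\Fb(2L)>0$, so almost surely some site
$x'$ has no mark in $(0,2L]$. Condition on all marks. Choose a lattice
path from $x'$ to $x$ and a subinterval of $(L,2L)$ in which its sites
have no marks. With positive conditional probability, the arrows in
that subinterval carry the infection from $x'$ to $x$. Thus, with
positive probability, a path of infinite duration starts from some site
at time zero. By countability and translation invariance, the same
holds for the origin.
\end{proof}

We shall use the criterion in the following contrapositive form.

\begin{proposition}\label{prop:obstruction}
Suppose that the process with rate $\lambda$ dies out almost surely.
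Then there is $t_0$ such that
\begin{equation}\label{eq:obstruction}
 \psi(t)R^d\le96M
\end{equation}
whenever $(R,T)$ is transmitting, $R\ge4$ and $t\ge\max\{t_0,3MT\}$.
\end{proposition}
\begin{proof}
If $\limsup_{L\to\infty}q(L)>0$, then Lemma~\ref{lem:seed}, applied
with a large fixed $R$, and Lemma~\ref{lem:criterion} give survival.
Hence $\psi(t)\le1/20$ for all large $t$, by
Lemma~\ref{lem:cover}(ii). Now apply Lemma~\ref{lem:cover}(i) and
Lemma~\ref{lem:criterion} with $L=t/3$.
\end{proof}

\section{Survival at every infection rate}\label{sec:survival}
Proposition~\ref{prop:obstruction} limits the range of transmission at
each scale, while Lemma~\ref{lem:insertion} forces that range to grow.
We now show that heavy tails make the two statements incompatible.

\subsection{Laws of infinite mean}
\begin{theorem}\label{thm:infinite}
If the process dies out almost surely for some $\lambda>0$, then
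$\EE\xi<\infty$.
\end{theorem}
\begin{proof}
Put $\psi_k=\psi(e^k)$. We have $(\log m)'(t)=\psi(t)/t$ almost
everywhere, so \eqref{eq:psi} gives
$\log m(e^{k+1})-\log m(e^k)\le e\psi_k$. It is enough to prove that
$\sum_k\psi_k<\infty$.

Let $K$ be a large integer and put $R=K/(\log K)^2$. By
Lemma~\ref{lem:seed}, the pair $(R,e^K/(3M))$ is transmitting. Hence
\eqref{eq:obstruction} gives
\begin{equation}\label{eq:single}
 \psi_k\le96M(\log K)^2/K\qquad(k\ge K).
\end{equation}

Let $V$ be the set of integers $k\in[K,2K)$ with $\psi_k\ge K^{-2}$,
and put $r=\lceil5\log K\rceil$. Suppose that $V$ contains
$k_0<k_1<\cdots<k_r$ with $k_{i+1}-k_i\ge3\log K$. We claim that
\[
 \bigl((3/2)^iR,\ e^{k_i}/(3M)\bigr)\quad
 \text{is transmitting for }0\le i\le r.
\]
This holds for $i=0$. If it holds for some $i<r$, apply
Lemma~\ref{lem:insertion} with $L=e^{k_i}$ and $\eta=1/2$. The new time
is at most $28(1+K^2)e^{k_i}$, which is less than $e^{k_{i+1}}/(3M)$
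for large $K$. This proves the claim. Since $(3/2)^r\ge K^2$, the case
$i=r$ and \eqref{eq:obstruction} give $R\le96M$, which is false for
large $K$.

There is thus no such sequence, and $\#V\lesssim(\log K)^2$. Together
with \eqref{eq:single}, this yields
\[
 \sum_{K\le k<2K}\psi_k\lesssim\frac1K+\frac{(\log K)^4}{K}.
\]
Summing over the powers of two $K$ completes the proof.
\end{proof}

\subsection{Laws of finite mean}
We first isolate the property of the recursion \eqref{eq:heuristic}
that produces the value $1/2$.

\begin{lemma}\label{lem:oscillation}
Let $\kappa>1/2$ and $C_0,C_1>0$. There is no sequence $u_n\ge2$ such
that, for all large $n$,
\begin{equation}\label{eq:recursion}
 g_\kappa(u_n)\ge an-C_0,\qquad
 u_{n+1}=u_n+g_\kappa(u_n)-an+C_1\log n.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that there is one. Since $g_\kappa(u)\le\theta_d\sqrt u$, the
first condition gives $u_n\gtrsim n^2$. The second gives
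$\sqrt{u_{n+1}}\le\sqrt{u_n}+\theta_d/2$ for large $n$, and so
$u_n\lesssim n^2$. Write
\[
 u_n=\frac a2v_n^2,\qquad v_n=nw_n.
\]
Then $w_n\asymp1$ and $\log u_n=2\log n+O(1)$. As
$\theta_d\sqrt{u_n}=2av_n$, the recursion becomes
\[
 v_{n+1}^2-v_n^2
 =4v_n\Bigl(1-\frac\kappa{(\log u_n)^2}\Bigr)-2n+O(\log n).
\]
In particular $v_{n+1}-v_n=O(1)$. Divide by
$v_{n+1}+v_n=2v_n+O(1)$, and use the identity
$(n+1)(w_{n+1}-w_n)=v_{n+1}-v_n-w_n$. This gives
\begin{equation}\label{eq:riccati}
 (n+1)(w_{n+1}-w_n)
 =-\frac{(w_n-1)^2}{w_n}-\frac{\kappa+o(1)}{2(\log n)^2}.
\end{equation}
Thus $w_n$ is eventually strictly decreasing. Its limit is positive,
and must equal one because $\sum1/n$ diverges. Hence
$z_n=(w_n-1)\log n$ is eventually positive.

For large $n$ we have
$z_{n+1}-z_n\le(w_{n+1}-w_n)\log n+(w_n-1)/n$. By
\eqref{eq:riccati} and the inequality $z-z^2/b\le b/4$ for $b>0$,
\[
 n\log n\,(z_{n+1}-z_n)
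 \le z_n-\frac{n}{(n+1)w_n}z_n^2-\frac\kappa2+o(1)
 \le\frac14-\frac\kappa2+o(1).
\]
The right side is eventually bounded above by a negative constant.
Since $\sum1/(n\log n)$ diverges, $z_n\to-\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:survival}
If $\Fb(t)\gtrsim t^{-1}e^{-g_\kappa(\log t)}$ for some $\kappa>1/2$,
then $\lambda_c(\mu,d)=0$.
\end{theorem}
\begin{proof}
Suppose that the process dies out almost surely for some $\lambda>0$.
By Theorem~\ref{thm:infinite} the mean is finite, so
\[
 \psi(t)\ge\frac{t\Fb(t)}{\EE\xi}\gtrsim e^{-g_\kappa(\log t)}.
\]
Note also that $g_\kappa$ is Lipschitz on a half-line.

Define $R_{10}=2^{10}$ and $R_{n+1}=(2-n^{-2})R_n$ for $n\ge10$. Then
$2^{n-1}\le R_n\le2^n$ and $n^{-2}R_n\ge2$. By Lemma~\ref{lem:seed},
there is $u_{10}$ such that $(R_{10},e^{u_{10}})$ is transmitting. Take
it so large that the preceding estimates and
Proposition~\ref{prop:obstruction} apply at all times
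$t\ge e^{u_{10}}$.

Assume that $u_n\ge u_{10}$ and that $(R_n,e^{u_n})$ is transmitting.
Then \eqref{eq:obstruction}, at $t=3Me^{u_n}$, gives
$g_\kappa(u_n)\ge an-C_0$ with $C_0$ independent of $n$. Apply
Lemma~\ref{lem:insertion} with $L=2e^{u_n}$ and $\eta=n^{-2}$. It shows
that $(R_{n+1},T')$ is transmitting for some
\[
 T'\le Ce^{u_n}\bigl(1+n^{2d}e^{g_\kappa(u_n)-an}\bigr)
 \le C'n^{2d}e^{u_n+g_\kappa(u_n)-an}.
\]
Define $u_{n+1}$ by the equation in \eqref{eq:recursion}. If the
constant $C_1$ is large enough, independently of $n$, then
$u_{n+1}\ge u_n$ and $e^{u_{n+1}}\ge T'$. The induction therefore
continues for ever, contrary to Lemma~\ref{lem:oscillation}.
\end{proof}

\section{Extinction at the critical tail}\label{sec:extinction}
Throughout this section, except in the last subsection, we assume that
\begin{equation}\label{eq:critical-tail}
 \Fb(t)\lesssim t^{-1}e^{-g(\log t)},\qquad g=g_{1/2}.
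\end{equation}

\subsection{Choice of scales}
For large $s$ and large $n$, put
\[
 y(s)=\frac1{2s}\Bigl(1+\frac1{\log s}\Bigr),\qquad
 u_n=\frac a2n^2\bigl(1+y(\log n)\bigr)^2.
\]
Define
\[
 T_n=e^{u_n},\qquad K_n=\frac{T_{n+1}}{T_n},\qquad
 R_n=2^n\prod_{k=1}^{n-1}\Bigl(1+\frac1{2k^2}\Bigr),\qquad
 \tau_n=R_n^d\,\Pi(T_n/2).
\]
Thus $R_n\asymp2^n$ and $R_{n+1}=(2+n^{-2})R_n$.

\begin{lemma}\label{lem:scales}
We have $\log K_n\sim an$ and $K_{n+1}\asymp K_n$. Moreover, for all
large $n$,
\[
 K_n\tau_n\le\exp\bigl(-n/(\log n)^3\bigr).
\]
\end{lemma}
\begin{proof}
Write $s=\log n$ and $w=1+y(s)$. As a function of the real variable
$n$, the quantity $u_n$ has derivative $an(w^2+wy'(s))$ and bounded
second derivative. This proves the first two assertions, and gives
\[
 \log K_n=an\bigl(w^2+y'(s)+O(s^{-3})\bigr).
\]
Since $\log u_n=2s+O(1)$ and $\theta_d\sqrt{u_n}=2anw$,
\[
 g(u_n)=an\Bigl(2w-\frac1{4s^2}+O(s^{-3})\Bigr).
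\]
Direct differentiation shows that
$-y'-y^2=\frac1{4s^2}\bigl(1+(\log s)^{-2}\bigr)$. Consequently
\begin{equation}\label{eq:margin}
 g(u_n)-an-\log K_n
 =an\Bigl(\frac1{4s^2(\log s)^2}+O(s^{-3})\Bigr).
\end{equation}

For large $u$ we have $u^{-1/2}\le g'(u)\le1$, because $\theta_d>2$.
It follows that
$\int_u^\infty e^{-g(v)}\,dv\lesssim\sqrt u\,e^{-g(u)}$.
Lemma~\ref{lem:upper} and \eqref{eq:critical-tail} now give
$\tau_n\lesssim n\,e^{an-g(u_n)}$. Combining this with
\eqref{eq:margin} proves the last assertion.
\end{proof}

\subsection{A recursion for large paths}
For $\bt=(t_x)\in(-\infty,0]^{\Z^d}$, let $\PP^\bt$ be the law under
which the renewal process at $x$ is started at time $t_x$. This family
contains the original law, and it is closed under spatial translations
and under shifts of the time origin to a later time. Under any of these
laws, a given site has no mark in $(s,s+T]$, $s\ge0$, with probability
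at most $\Pi(T)$.

Call an infection path \emph{$n$-large} if its duration is at least
$T_n$ or its diameter is at least $R_n$. Put
\[
 p_n=\sup_\bt\PP^\bt\bigl(\text{some $n$-large path starts in }
 B(0,R_n)\times[0,T_n]\bigr).
\]

Fix a large $n$, and write $D=B(0,2R_{n+1}+1)$ and $J=n^2$. For
$D'\subset D$ and a time interval $I\subset[0,\infty)$, let
$\cA(I,D')$ be the event that an $n$-large path contained in $D'$
starts during $I$. This event depends only on the marks and arrows
within $D'$. Covering $D\times I$ by translates of
$B(0,R_n)\times[0,T_n]$ gives a constant $C_d$ such that
\begin{equation}\label{eq:A}
 \PP^\bt\bigl(\cA(I,D')\bigr)\le C_d\frac{|I|}{T_n}\,p_n
 \qquad(|I|\ge T_n).
\end{equation}

If $I$ has length $2JS$ with $S\ge T_n$, divide it into consecutive
left-open, right-closed pieces $I_1,\ldots,I_{2J}$ of length $S$. Let
$\cG(I,D')$ be the event that some site of $D'$ has no mark in one of
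these pieces. Then
\begin{equation}\label{eq:G}
 \PP^\bt\bigl(\cG(I,D')\bigr)\le CJ\tau_n.
\end{equation}
Let $\cH(I)$ be the event that some path contained in $D$ spans $I$
although $\cG(I,D)$ fails. The following lemma says that a path can
hardly remain in $D$ for a long time without a long gap.

\begin{lemma}\label{lem:linger}
If $C_dp_n\le1/2$, then $\PP^\bt(\cH(I))\le2^{-J}$.
\end{lemma}
\begin{proof}
For $1\le i\le J$, let $G_i$ be the event that every site of $D$ has a
mark in $I_{2i-1}$, and let $H_i$ be the event that a path in $D$ spans
$I_{2i}$. Then $\cH(I)\subset\bigcap_i(G_i\cap H_i)$. Let $s_i$ be the
left endpoint of $I_{2i-1}$. The event $G_i$ is
$\cF_{s_i}$-measurable, and $H_i$ is $\cF_{s_i+2S}$-measurable.

On $G_i$, conditionally on $\cF_{s_i}$, the sites of $D$ carry
independent renewal processes started at known times no later than the
left endpoint of $I_{2i}$. A path that spans $I_{2i}$ is $n$-large. By
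\eqref{eq:A}, the conditional probability of $H_i$ is therefore at most
$C_dp_n\le1/2$. Conditioning successively on $\cF_{s_J},\ldots,\cF_{s_1}$
proves the lemma.
\end{proof}

\begin{lemma}\label{lem:recursion}
There is $C>0$, independent of $\lambda$, such that for all large $n$
with $C_dp_n\le1/2$,
\begin{equation}\label{eq:precursion}
 p_{n+1}\le Cn^5\bigl(K_np_n^2+K_n\tau_np_n+\tau_n+K_n2^{-n^2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\bt$. Consider an $(n+1)$-large path starting in
$B(0,R_{n+1})\times[0,T_{n+1}]$, and stop it as soon as it is
$(n+1)$-large. It then lies in $D\times[0,2T_{n+1}]$ and has duration
$\ell\le T_{n+1}$.

\medskip
\noindent\textit{Step 1. Paths of full duration.}
If $\ell=T_{n+1}$, the path spans one of the four equal subintervals
$I$ of $[0,2T_{n+1}]$. These have length $2JS$ with
$S=T_{n+1}/(4J)\ge T_n$. Either $\cG(I,D)$ or $\cH(I)$ occurs, so this
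case contributes at most $C(J\tau_n+2^{-J})$.

\medskip
\noindent\textit{Step 2. A separating hyperplane.}
Otherwise, some coordinate of the path covers an integer range
$[\alpha,\beta]$ with $\beta-\alpha\ge2R_n+R_n/n^2$. Put
$h=\lfloor R_n/(2n^2)\rfloor$. There is $b\in\frac12+h\Z$ with
\[
 \alpha+R_n+\tfrac12\le b\le\beta-R_n-\tfrac12.
\]
The hyperplane on which that coordinate equals $b$ divides $D$ into
disjoint parts $D^-$ and $D^+$. The path has a subpath of diameter at
least $R_n$ inside each part, and both subpaths are $n$-large. There
are at most $Cn^2$ choices of coordinate and hyperplane. For each
choice, events determined within $D^-$ are independent of events
determined within $D^+$.

\medskip
\noindent\textit{Step 3. Fast crossings.}
Suppose that $\ell\le4JT_n$. The time interval of the path lies in one
of at most $CK_n/J$ fixed intervals $I$ of length $8JT_n$, and both
$\cA(I,D^-)$ and $\cA(I,D^+)$ occur. By independence and \eqref{eq:A},
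this case contributes at most
\[
 Cn^2\,\frac{K_n}{J}\,(Jp_n)^2=Cn^4K_np_n^2.
\]

\medskip
\noindent\textit{Step 4. Slow crossings.}
In the remaining case $4JS<\ell\le8JS$, where $S=2^kT_n$ for an integer
$k\ge0$. By Lemma~\ref{lem:scales}, there are $O(n)$ possible values of
$k$. The path spans an interval $I$ of the grid of mesh $2JS$. At most
$K_n/(J2^k)$ such intervals lie in $[0,2T_{n+1}]$. The whole time
interval of the path is contained in the $8JS$-neighbourhood $I^*$ of
$I$ in $[0,\infty)$.

If $\cH(I)$ fails, then $\cG(I,D)$ occurs, and the long gap belongs to
one side of the hyperplane. The other side contains an $n$-large
subpath. Thus one of the events
\[
 \cG(I,D^-)\cap\cA(I^*,D^+),\qquad \cG(I,D^+)\cap\cA(I^*,D^-)
\]
occurs. By independence, \eqref{eq:A} and \eqref{eq:G}, each has
probability at most $CJ^22^k\tau_np_n$. Summing over the hyperplanes
and over $I$, a fixed value of $k$ contributes at most
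\[
 \frac{K_n}{J2^k}\bigl(2^{-J}+Cn^2J^22^k\tau_np_n\bigr)
 \le K_n2^{-n^2}+Cn^4K_n\tau_np_n.
\]
Sum over $k$, and add the contributions of Steps 1 and 3.
\end{proof}

\begin{theorem}\label{thm:extinction}
Under \eqref{eq:critical-tail}, $\lambda_c(\mu,d)>0$.
\end{theorem}
\begin{proof}
We show that, for small $\lambda$ and all large $n$,
\begin{equation}\label{eq:induction}
 K_np_n\le n^{-6}.
\end{equation}
Suppose that \eqref{eq:induction} holds at a large index $n$. Then
$C_dp_n\le1/2$. Multiplying \eqref{eq:precursion} by $K_{n+1}$ and
using Lemma~\ref{lem:scales}, we obtain
\[
 K_{n+1}p_{n+1}
 \le Cn^5\bigl(n^{-12}+2K_n\tau_n+K_n^22^{-n^2}\bigr)
 \le C'n^{-7}\le(n+1)^{-6}.
\]
These inequalities hold for $n\ge n_0$, where $n_0$ does not depend on
$\lambda$.

It remains to start the induction. Suppose that no arrow leaves a site
of $B(0,R_n)$ during $[0,2T_n]$. An $n$-large path starting in
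$B(0,R_n)\times[0,T_n]$ must then stay at one site for time $T_n$. That
site has no mark in one of the four equal subintervals of $(0,2T_n]$.
Hence
\[
 p_n\le C\tau_n+C\lambda R_n^dT_n.
\]
By Lemma~\ref{lem:scales}, we may fix $n\ge n_0$ with
$CK_n\tau_n\le n^{-6}/2$. For this $n$, inequality
\eqref{eq:induction} holds for all sufficiently small $\lambda$.

For such $\lambda$ we have $p_n\to0$. Survival requires an $n$-large
path from the origin at time zero for every $n$, and therefore has
probability zero.
\end{proof}

\subsection{The threshold and the optimal moment condition}\label{sec:conclusion}
Theorems~\ref{thm:survival} and~\ref{thm:extinction} are the two parts
of Theorem~\ref{main:critical}. Its last assertion follows because
$g_\kappa\ge g_{1/2}$ for $\kappa\le1/2$.

\begin{proof}[Proof of Theorem~\ref{main:threshold}]
If $\theta<\theta_d$, then
\[
 \theta\sqrt u\le g_1(u)\le g_{1/2}(u)\le\theta_d\sqrt u
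\]
for all large $u$. Parts (i) and (ii) therefore follow from
Theorems~\ref{thm:survival} and~\ref{thm:extinction}, respectively.

If \eqref{eq:moment} holds with $\theta\ge\theta_d$, then Markov's
inequality gives the hypothesis of (ii). If $\theta<\theta_d$, choose
$\theta'$ with $\max\{\theta,0\}<\theta'<\theta_d$, and let
$\Fb(t)=t^{-1}e^{-\theta'\sqrt{\log t}}$ for $t\ge1$. This law has
finite mean and satisfies \eqref{eq:moment}, since
$\int_0^\infty e^{-c\sqrt u}\,du<\infty$ for every $c>0$. By (i), its
critical rate is zero.
\end{proof}

\begin{remark}\label{rem:scope}
Each half of Theorem~\ref{main:critical} assumes only a one-sided bound
on the tail. The theorem does not classify finite-mean laws whose tails
oscillate indefinitely across the threshold. For such a law,
Lemmas~\ref{lem:insertion} and~\ref{lem:criterion} still give a
sufficient condition for survival, which can be tested along any
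sequence of scales.
\end{remark}

\end{document}
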